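\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\PSL}{PSL}

\title{Symplectic $\CP^n$ recognition via the Leray--Hirsch theorem}
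\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou proved that a closed integral symplectic manifold with a non-zero
count of spheres of area one through two points has the rational
homotopy type and the quantum cohomology of $\CP^n$, and is homotopy
equivalent to $\CP^n$ if the count is $\pm1$. We give a short proof of
this theorem, and of its version with tangency constraints, without
Floer theory or virtual techniques. The main step applies the
Leray--Hirsch theorem to the family of spheres through one point.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Projective space can be singled out by very little information about
its curves. Among Fano manifolds it is determined by its index
\cite{KO}, and even by the least anticanonical degree of a rational
curve \cite{CMSB,Keb}. Among minimal closed symplectic $4$-manifolds it
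is determined by the presence of an embedded symplectic sphere of
square one \cite{McD}. Zhou \cite{Zhou} recently found symplectic
criteria that apply in every dimension, modelled on the fact that two
points span a line, and deduced rigidity theorems for Liouville
fillings. The purpose of this paper is to prove these criteria by
elementary algebraic topology. We do not revisit the applications to
fillings.

\subsection{Recognition criteria}
Throughout, $(X,\omega)$ is a closed connected symplectic manifold of
dimension $2n\ge2$ with $[\omega]$ integral, and $A\in H_2(X;\Q)$ is a
class with $\la\omega,A\ra=1$. We write
\[
 N=\GW_{X,A}(\pt,\pt)
\]
for the signed number of holomorphic spheres of class $A$ through two
generic points.

\begin{thmx}[{Zhou \cite[Theorem A]{Zhou}}]\label{thm:main}
Suppose that $N\ne0$.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} The manifold $X$ is simply connected, it has the
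rational homotopy type of $\CP^n$, and $c_1(X)=(n+1)[\omega]$ in
$H^2(X;\Q)$.
\item\label{A2} Up to rescaling the Novikov variable, the small quantum
cohomology rings of $X$ and $\CP^n$ are isomorphic.
\item\label{A3} When $N=\pm1$, there is a homotopy equivalence
$X\to\CP^n$. When $N=1$, the genus zero Gromov--Witten potentials of
$X$ and $\CP^n$ coincide.
\end{enumerate}
\end{thmx}

For a closed oriented submanifold $B\subset X$ of dimension $2k$, let
$\GW_{X,A}(B,\pt,k)$ be the count of spheres of class $A$ that meet $B$
and are tangent to order $k$ to a local complex hypersurface at a given
point. The definition is recalled in \S\ref{ss:tangency}.

\begin{thmx}[{Zhou \cite[Theorem B]{Zhou}}]\label{thm:tangency}
Suppose that $m=\la\omega^k,[B]\ra$ and $\GW_{X,A}(B,\pt,k)$ are both
non-zero. Then \ref{A1} and \ref{A2} hold. If
$\GW_{X,A}(B,\pt,k)=\pm m\cdot k!$, then $X$ is homotopy equivalent to
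$\CP^n$.
\end{thmx}

The spheres of class $A$ through a point $p$ form an $S^2$-bundle $C$
over a closed manifold. The evaluation map $e\colon C\to X$ has degree
$N$ and collapses a section to $p$. By the Leray--Hirsch theorem, every
cohomology class on $C$ that vanishes on this section is divisible by
$e^*[\omega]$. Pushing forward, we find that
\begin{center}
\emph{$Na$ is divisible by $[\omega]$ for every class $a$ of positive
degree on $X$.}
\end{center}
This determines the cohomology ring of $X$ over $\Z[1/N]$, and
Theorem~\ref{thm:main} follows quickly. Theorem~\ref{thm:tangency} is a
Chern class computation on the same bundle.

In \cite{Zhou} the cohomology ring is obtained from the Rabinowitz
Floer homology of the prequantization circle bundle. That proof defines
the Floer theory through virtual counts and an augmentation of the
contact DGA, and uses its product, its duality and twisted
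coefficients. For Theorem~\ref{thm:tangency} it also uses the
$S^1$-equivariant theory and a Viterbo transfer map. A more direct
route to the rational homology of the circle bundle, which contracts
each pseudocycle along a moduli space of punctured curves, is outlined
in \cite[Remark 3.13]{Zhou}, and an obstacle to extending it to
tangency constraints is described in \cite[Remark 4.5]{Zhou}. Our
argument is related to that outline, but it needs neither the circle
bundle nor a moduli space for each cycle. One compact moduli space
gives the rational, integral and tangency statements.

The other close antecedent is the work of Pieloch \cite{Pie}. He used
the same sphere bundle and the degree of its evaluation map to show,
under more general hypotheses, that $\pi_1(X)$ is finite and
$b_2(X)=1$. The algebraic prototype is the computation of Picard
numbers from unsplit families of rational curves through a point; see
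\cite{Kol}. Our addition is the divisibility statement above, which
reaches all degrees by using the ring structure. The passage from the
cohomology ring to the remaining assertions of Theorem~\ref{thm:main}
follows the ideas of \cite{Zhou}, combined with Pieloch's covering
argument. For a recent refinement of the latter, which bounds the order
of $\pi_1$, see Li and Pusey-Nazzaro \cite{LP}. Expressing tangency
conditions by cotangent line classes is also a known device; see
\cite{Gat} and \cite[\S2]{Ton}. No result of the works mentioned in
this paragraph is assumed below.

\subsection*{Organization of the paper}
The moduli space is set up in \S\ref{s:lines}.
Theorem~\ref{thm:main} is proved in \S\ref{s:top}, and
Theorem~\ref{thm:tangency} is reduced to it in \S\ref{s:tangency}.

\section{Lines through a point}\label{s:lines}

Fix an integral lift $x\in H^2(X;\Z)$ of $[\omega]$ and an
$\omega$-compatible almost complex structure $J$. A \emph{line} is a
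$J$-holomorphic map $u\colon\CP^1\to X$ whose rational homology class
is $A$. Only finitely many integral classes lie over $A$. They have the
same area and Chern number, and we take them all together.

The area of a non-constant $J$-holomorphic sphere is a positive
integer. Hence a line is never multiply covered, and a sequence of
lines cannot break into two or more non-constant spheres. The basic
transversality and compactness theorems
\cite[Theorems 3.1.6 and 5.3.1]{MS} therefore give the following. For
generic $J$, the lines form an oriented manifold of dimension
$2n+2c_1(A)$, on which $\PSL(2,\C)$ acts freely and properly with
compact quotient. The Gromov--Witten invariants of the class $A$ are
then ordinary signed counts of lines, independent of the generic $J$,
with no semipositivity assumption on $X$; see \cite[\S7.1]{MS}.

In particular, the lines with one marked point, up to
reparametrization, form a closed oriented manifold. Let $p\in X$ be a
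regular value of the evaluation at the marked point, let
$G\subset\PSL(2,\C)$ be the stabilizer of $0\in\CP^1$, and put
\[
 \cP=\{\text{lines }u\mid u(0)=p\},\qquad
 M=\cP/G,\qquad C=\cP\times_G\CP^1 .
\]
Then $M$ is a closed oriented manifold of dimension $2c_1(A)-4$,
possibly disconnected. The \emph{universal family} $\pi\colon C\to M$
is an oriented $S^2$-bundle, with a section and an evaluation map
\[
 s\colon M\to C,\quad s[u]=[u,0],\qquad\qquad
 e\colon C\to X,\quad e[u,z]=u(z).
\]
By construction,
\begin{equation}\label{eq:family}
 e\circ s\text{ is constant},\qquad
 \la e^*x,[F]\ra=1\ \text{ for every fiber $F$ of $\pi$}.
\end{equation}
The invariant $N$ is the signed count of the points of $e^{-1}(q)$ for
a generic $q\ne p$. It is zero unless $\dim C=2n$, that is, unless
$c_1(A)=n+1$. In that case
\begin{equation}\label{eq:degree}
 N=\deg e.
\end{equation}

\begin{example}
For $X=\CP^n$ we have $M=\CP^{n-1}$. The map $e$ is the blow-up of $p$,
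and $s(M)$ is the exceptional divisor.
\end{example}

\section{Detecting the topology from the universal family}\label{s:top}

The topology of $X$ will be read off from \eqref{eq:family} and
\eqref{eq:degree} alone. We give these properties a name, since we also
need them for the universal cover.

\begin{definition}
Let $Z$ be a closed connected oriented $2n$-manifold and let
$x\in H^2(Z;\Z)$. A \emph{pointed family of degree $N$} on $(Z,x)$
consists of an oriented $S^2$-bundle $\pi\colon C\to M$ over a closed
oriented $(2n-2)$-manifold, a section $s$, and a map $e\colon C\to Z$
of degree $N$ satisfying \eqref{eq:family}.
\end{definition}

In \S\ref{ss:ring} and \S\ref{ss:pi1} we assume that $(Z,x)$ carries a
pointed family of degree $N\neq0$.

\subsection{The cohomology ring}\label{ss:ring}
Let $e_!\colon H^*(C;\Z)\to H^*(Z;\Z)$ be the map corresponding to
$e_*$ under Poincar\'e duality. It preserves degrees and satisfies
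\[
 e_!(e^*a)=Na,\qquad e_!(e^*x\cup c)=x\cup e_!c .
\]

\begin{lemma}\label{lem:divide}
If $a\in H^j(Z;\Z)$ and $j>0$, then $Na\in x\cup H^{j-2}(Z;\Z)$.
\end{lemma}

\begin{proof}
The classes $1$ and $e^*x$ restrict to a basis of the integral
cohomology of each fiber. By the Leray--Hirsch theorem
\cite[Theorem 4D.1]{Hat} they form a basis of $H^*(C;\Z)$ over
$H^*(M;\Z)$, so we can write
\[
 e^*a=\pi^*b_0+e^*x\cup\pi^*b_1 .
\]
Since $e\circ s$ is constant, $s^*$ annihilates both $e^*a$ and $e^*x$.
Applying $s^*$ therefore gives $b_0=0$. Applying $e_!$ now gives
$Na=x\cup e_!\pi^*b_1$.
\end{proof}

\begin{corollary}\label{cor:ring}
Let $R\subset\Q$ be a subring containing $1/N$. Then
$H^*(Z;R)=R[x]/(x^{n+1})$. In particular, $\chi(Z)=n+1$.
\end{corollary}

\begin{proof}
We have $H^*(Z;R)=H^*(Z;\Z)\otimes R$. By Lemma~\ref{lem:divide},
multiplication by $x$ maps $H^{j-2}(Z;R)$ onto $H^j(Z;R)$ for every
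$j>0$. So the odd groups vanish, and $x^i$ generates $H^{2i}(Z;R)$. As
$H^{2n}(Z;R)\cong R$, the class $x^n$ is not torsion, and hence neither
is $x^i$ for $i\le n$.
\end{proof}

\subsection{The fundamental group}\label{ss:pi1}

\begin{proposition}\label{prop:pi1}
The manifold $Z$ is simply connected.
\end{proposition}

\begin{proof}
The fibers of $\pi$ are simply connected, so the fundamental group of
each component of $C$ comes from the section, on which $e$ is constant.
Thus $e$ lifts to a map $\tilde e\colon C\to\widetilde Z$ into the
universal cover. We choose the lifts on the different components so
that $\tilde e\circ s$ is constant.

Since $e_*[C]\ne0$, the class
$\tilde e_*[C]\in H_{2n}(\widetilde Z;\Z)$ is non-zero. Hence
$\widetilde Z$ is compact and $\deg\tilde e\neq0$. So $\widetilde Z$,
with the pullback of $x$, also carries a pointed family of non-zero
degree. Corollary~\ref{cor:ring}, applied to both manifolds, yields
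\[
 n+1=\chi(\widetilde Z)=|\pi_1(Z)|\cdot\chi(Z)=|\pi_1(Z)|\cdot(n+1).
 \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
As $N\ne0$, we know from \S\ref{s:lines} that $c_1(A)=n+1$ and that
$(X,x)$ carries a pointed family of degree $N$.

\smallskip\noindent\emph{Homotopy type and first Chern class.}
By Proposition~\ref{prop:pi1}, $X$ is simply connected. By cellular
approximation, the map $X\to\CP^\infty$ classifying $x$ is homotopic to
a map $f\colon X\to\CP^n$. By Corollary~\ref{cor:ring}, $f$ is an
isomorphism on rational cohomology, and on integral cohomology if
$N=\pm1$. The same then holds for homology, since all the groups are
finitely generated. A map of simply connected CW complexes is a
rational homotopy equivalence if it is a rational homology isomorphism
\cite[Theorem 8.6]{FHT}, and a homotopy equivalence if it is an
integral homology isomorphism \cite[Corollary 4.33]{Hat}. Finally,
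$H^2(X;\Q)=\Q x$, and evaluation on $A$ shows that $c_1(X)=(n+1)x$ in
this group. This proves \ref{A1} and the first assertion of \ref{A3}.

\smallskip\noindent\emph{Small quantum cohomology.}
We now know that $X$ is monotone. Its genus zero invariants in all
classes are therefore given by the classical construction, and satisfy
the usual axioms \cite{RT,MS}. Write $\QH^*(X)=H^*(X;\Q)\otimes\Q[t]$,
where the exponent of $t$ records the area and $\deg t=2n+2$. Larger
Novikov rings are obtained by extending scalars. For degree reasons,
the quantum power $x^{*i}$ equals $x^i$ when $i\le n$, and $x*x^n$ is a
rational multiple of $t$. Put $d=\int_X\omega^n>0$, so that
$x^n=d\cdot\PD[\pt]$. The divisor axiom gives
\[
 x^{*(n+1)}=x*x^n=d\cdot\GW_{X,A}(x,\pt,\pt)\,t=dN\,t .
\]
Since $1,x,\dots,x^n$ is a basis over $\Q[t]$, we conclude that
\begin{equation}\label{eq:QH}
 \QH^*(X)=\Q[x,t]/(x^{n+1}-dN\,t).
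\end{equation}
In the variable $t'=dNt$ this is $\QH^*(\CP^n)$, which proves \ref{A2}.

\smallskip\noindent\emph{The genus zero potential.}
Let $N=1$. Then $x^n$ generates $H^{2n}(X;\Z)$ by
Corollary~\ref{cor:ring}, so $d=1$. Hence $f$ identifies the curve
classes, the first Chern classes and the Poincar\'e pairings of $X$ and
$\CP^n$. By \eqref{eq:QH} it also identifies the small quantum
products, with no rescaling of $t$. So all three-point invariants of
the two manifolds agree. The first reconstruction theorem of Kontsevich
and Manin \cite[Theorem 3.1]{KM} states that, when the rational
cohomology ring is generated in degree two, the axioms determine all
genus zero invariants from the three-point ones. The two potentials are
therefore equal, which completes the proof of \ref{A3}. \qed

\section{Proof of Theorem~\ref{thm:tangency}}\label{s:tangency}

\subsection{Tangency constraints}\label{ss:tangency}
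We recall how the invariant is defined; see \cite[\S6]{CM07},
\cite[\S3]{CM18} and \cite[\S2.2]{MSi}. Fix a point $p$, a compatible
integrable complex structure on a small ball around $p$, and a
holomorphic function $g$ on this ball with $g(p)=0$ and $dg(p)\ne0$.
Take $J$ to extend this complex structure. A line $u\in\cP$ is
\emph{tangent to order $k$} to the hypersurface $\{g=0\}$ if
\begin{equation}\label{eq:jet}
 (g\circ u)'(0)=\dots=(g\circ u)^{(k)}(0)=0 .
\end{equation}
The definition rests on the transversality theorem of Cieliebak and
Mohnke: for a generic such $J$, simple spheres are regular, and the
equations $u(0)=p$ and \eqref{eq:jet} cut the space of simple spheres
transversely, for every $k\ge0$.

All lines are simple. The case $k=0$ thus shows that $(J,p)$ may be
used in \S\ref{s:lines}. For general $k$, the equations \eqref{eq:jet}
define a closed submanifold $M_k\subset M$ of codimension $2k$, with
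the complex coorientation. The invariant is the intersection number of
$e|_{\pi^{-1}(M_k)}$ with $B$:
\begin{equation}\label{eq:def}
 \GW_{X,A}(B,\pt,k)=\la e^*\beta,[\pi^{-1}(M_k)]\ra,\qquad
 \beta=\PD[B]\in H^{2n-2k}(X;\Z).
\end{equation}
Since $\dim\pi^{-1}(M_k)=2c_1(A)-2-2k$, this number vanishes unless
$c_1(A)=n+1$. In that case $\dim M_k=2(n-1-k)$, so it also vanishes
unless $k<n$. For $k<n$ we may take $p\notin B$. The section $s(M)$,
where the two marked points collide, then contributes nothing to
\eqref{eq:def}.

\subsection{Reduction to two point constraints}
The following identity is obtained in \cite[\S4]{Zhou} from equivariant
Floer theory. We compute it on $C$.

\begin{proposition}\label{prop:tangency}
If $c_1(A)=n+1$ and $k<n$, then
\[
 \GW_{X,A}(B,\pt,k)=k!\,\la\omega^k,[B]\ra\,N .
\]
\end{proposition}

\begin{proof}
Let $L\to M$ be the line bundle of cotangent spaces to the domain at
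the marked point $0$, and put $\psi=c_1(L)$. Let $\fm$ be the ideal of
germs of holomorphic functions on $\CP^1$ vanishing at $0$. The complex
vector bundle $E=\cP\times_G(\fm/\fm^{k+1})$ over $M$ is filtered by
the order of vanishing, with successive quotients
$L,L^{\otimes2},\dots,L^{\otimes k}$. Its Euler class is therefore
$k!\,\psi^k$. The $k$-jet of $g\circ u$ is a transverse section of $E$
with zero set $M_k$. So \eqref{eq:def} becomes
\begin{equation}\label{eq:psi}
 \GW_{X,A}(B,\pt,k)=k!\,\la\pi^*\psi^k\cup e^*\beta,[C]\ra .
\end{equation}

Let $\sigma\in H^2(C;\Z)$ be Poincar\'e dual to $s(M)$. The normal
bundle of $s(M)$ is $L^{-1}$, so $s^*\sigma=-\psi$. The class
$e^*x-\sigma$ vanishes on every fiber, so by the Leray--Hirsch theorem
it equals $\pi^*b$ for some $b$. Applying $s^*$ gives $b=\psi$, that is,
\[
 \pi^*\psi=e^*x-\sigma .
\]
Moreover $\sigma\cup e^*\beta=s_!(s^*e^*\beta)=0$, because $\beta$ has
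positive degree and $e\circ s$ is constant. It follows that
\[
 \pi^*\psi^k\cup e^*\beta=(e^*x-\sigma)^k\cup e^*\beta
 =e^*(x^k\cup\beta).
\]
By \eqref{eq:degree}, the value of this class on $[C]$ is
$N\la x^k,[B]\ra$. Substituting in \eqref{eq:psi} proves the
proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangency}]
Since $\GW_{X,A}(B,\pt,k)\ne0$, we have $c_1(A)=n+1$ and $k<n$ by
\S\ref{ss:tangency}. Proposition~\ref{prop:tangency} gives
\[
 N=\frac{\GW_{X,A}(B,\pt,k)}{m\cdot k!}\ne0 .
\]
This equals $\pm1$ under the last hypothesis of the theorem. All the
assertions now follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
It is pointed out in \cite[Remark 4.5]{Zhou} that a direct proof has to
account for the quadric of complex dimension $n$, where the count of
lines through a point and a fixed line, with no tangency, is non-zero.
In our argument the difference is one of dimension. For the quadric
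$c_1(A)=n$, so $\dim C=2n-2$ and $C$ cannot dominate $X$. The tangency
condition in Theorem~\ref{thm:tangency} is what forces $\dim C=2n$.
\end{remark}

\end{document}
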